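\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}

\title[Transcendental MMP Without Bigness]{Transcendental Minimal Model Program Without Bigness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
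We show that a pseudo-effective compact K\"ahler generalized klt pair $(X,B+\bbeta)$ has a good minimal model if and only if $aK_X+B+\bbeta_X$ is abundant for some $0\leq a\leq 1$. We also show that it has a minimal model if, for some real $a$, this class satisfies a rationality condition on curves. Both conditions hold when $B+\bbeta_X$ is big. As a consequence, ``big'' can be replaced by ``abundant'' in the transcendental base-point-free theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about minimal models of generalized klt pairs $(X,B+\bbeta)$ whose nef part is a $(1,1)$ class and whose boundary $B+\bbeta_X$ need not be big. The big case is understood, thanks to the following theorem. It was proved by Das and Hacon for $\Q$-factorial projective varieties, building on \cite{BCHM10}, and by Hacon and Xie in general.

\begin{theorem}[{\cite[Theorem 1.2]{DH24}, \cite[Theorem 1.1]{HX26}}]\label{t-big}
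Let $(X,B+\bbeta)$ be a compact K\"ahler generalized klt pair. If $K_X+B+\bbeta_X$ is pseudo-effective and $B+\bbeta_X$ is big, then the pair has a good minimal model. If $K_X+B+\bbeta_X$ is not pseudo-effective, then it has a Mori fiber space.
\end{theorem}

Bigness cannot simply be deleted from the first statement, since a nef class on an abelian surface need not be semiample. So one would like to know exactly which pairs have good minimal models. One may also ask only for a minimal model; this problem is posed in \cite[\S 1.3]{HX26}. Our results on these two questions use the following notions. A \emph{fibration} is a surjective holomorphic map with connected fibers between compact K\"ahler manifolds.

\begin{definition}\label{d-main}
Let $X$ be a normal compact K\"ahler variety and $\alpha\in H^{1,1}_{\rm BC}(X)$.
\begin{enumerate}
\item Let $\nu:W\to X$ be a resolution. We say that $\alpha$ \emph{dominates} a fibration $f:W\to Z$ if $\nu^*\alpha-f^*\omega$ is pseudo-effective for some K\"ahler class $\omega$ on $Z$.
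\item $\alpha$ is \emph{abundant} if it dominates a fibration such that $\nu^*\alpha$ has numerical dimension zero on almost every fiber.
\item $\alpha$ is \emph{of rational type} if on some resolution $\nu:W\to X$ there are finitely many pseudo-effective classes $\alpha_j$, each of rational degree on every curve, and real numbers $r_j>0$, such that $\nu^*\alpha\cdot C=\sum r_j\alpha_j\cdot C$ for every curve $C\subset W$.
\end{enumerate}
\end{definition}

Big classes and semiample classes are abundant, and abundant classes are of rational type (Lemma \ref{l-model}). Effective $\R$-divisors and pseudo-effective line bundles are also of rational type. We can now state our main theorem.

\begin{theorem}\label{t-main}
Let $(X,B+\bbeta)$ be a compact K\"ahler generalized klt pair such that $K_X$ is $\Q$-Cartier and $K_X+B+\bbeta_X$ is pseudo-effective.
\begin{enumerate}
\item $(X,B+\bbeta)$ has a good minimal model if and only if $aK_X+B+\bbeta_X$ is abundant for some $a\in[0,1]$.
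\item If $aK_X+B+\bbeta_X$ is of rational type for some $a\in\R$, then $(X,B+\bbeta)$ has a log terminal model.
\end{enumerate}
\end{theorem}

The assumption on $K_X$ only serves to define the classes in the statement, and it is not needed for $a=1$. Taking $a=0$ in (1), we may replace ``big'' by ``abundant'' in Theorem \ref{t-big}. The same is then true for the transcendental base-point-free theorem (Corollary \ref{c-bpf}). No value $a>1$ can be allowed in (1). Indeed, let $X$ be the blow up of $\mathbb P^2$ at nine very general points, $B=0$ and $\bbeta_X=-aK_X$. Then $aK_X+\bbeta_X=0$ is abundant, while $K_X+\bbeta_X$ is nef and not semiample. Unlike (1), part (2) is only a sufficient condition. It does not cover all nef parts, so it does not give the full statement proposed in \cite{HX26}.

For $\bbeta=0$ and rational $B$, minimal models were constructed by Hacon and Wang \cite{HW26}, who left generalized pairs open; see also \cite{HuL26} for usual pairs. Their proof adapts that of \cite{OAI26}, which treats projective generalized pairs with rational nef part. Part (2) contains the klt existence statements of \cite{HW26} and \cite{OAI26} over $\mathbb C$, and it applies to all K\"ahler generalized klt pairs that are NQC in the sense of \cite{HL22}. For divisors, results in the spirit of (1) go back to Kawamata \cite{Kaw85} and Nakayama \cite{Nak87}; see also \cite{Lai11}, \cite{GL13} and \cite{Hu21}. We use Theorem \ref{t-big} and abundance for usual K\"ahler pairs as inputs, and we do not reprove them.

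The proof of (2) follows the strategy of \cite{OAI26} and \cite{HW26}, where the Cartier index of $K_X+B$ is bounded along the MMP by a countability argument. Our adjoint class is not a $\Q$-divisor, so it has no index. Instead we attach local Weil divisors to integral classes in $H^2$, which need not be of type $(1,1)$, and we bound the finite group they generate (Proposition \ref{p-discrete}). For (1) we use the same bound to remove Mori fibrations one at a time. Once $\bbeta$ is trivial on the fibers, we descend to the base in the manner of \cite{FM00} and apply Theorem \ref{t-big} there. The fibers are in general not projective, so this last step is done with Bergman kernels.

\section{Preliminaries}
Unless otherwise stated, varieties are normal, irreducible, compact and K\"ahler, and resolutions and modifications are projective. A \emph{class} is a real element of $H^{1,1}_{\rm BC}$, and $\equiv$ denotes equality of classes. We write $\alpha\succeq\alpha'$ if $\alpha-\alpha'$ is pseudo-effective, and $\alpha\approx\alpha'$ if $\alpha\cdot C=\alpha'\cdot C$ for every curve $C$. A class is \emph{semiample} if it is the pullback of a K\"ahler class by a holomorphic map. The positive and negative parts of an $\R$-divisor are $D^+$ and $D^-$.

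A \emph{valuation} is $v=c\cdot\ord_P$, where $c$ is a positive integer and $P$ is a prime divisor on a modification. Log discrepancies are denoted by $A_X(v)$, $A_{X,B}(v)$ and $A_{X,B+\bbeta}(v)$. For a quasi-psh function $u$, $v(u)$ is $c$ times the generic Lelong number along $P$, normalized by $v(\log|g|^2)=v(g)$. The multiplier ideal $\mathcal J(u)$ consists of the germs $g$ with $|g|^2e^{-u}$ integrable.

\subsection{Pseudo-effective classes}
A pseudo-effective class on a manifold has a divisorial Zariski decomposition $\alpha\equiv P(\alpha)+N(\alpha)$, see \cite{Bou04}. If $q:Y\to X$ is a resolution, $\gamma$ is pseudo-effective and $E\geq0$ is $q$-exceptional, then
\begin{equation}\label{e-N}
N(q^*\gamma+E)=N(q^*\gamma)+E
\end{equation}
by \cite[Lemma A.5]{DHY23}. We say that $\alpha$ has \emph{numerical dimension zero} if $P(\alpha)=0$. In this case $[N(\alpha)]$ is the only closed positive current in $\alpha$. The property is preserved by pulling back to a modification and adding an effective exceptional divisor. Since $N$ is subadditive, it is also inherited by any $\alpha'$ with $\alpha\succeq\alpha'\succeq0$, and if such an $\alpha'$ is nef then $\alpha'\equiv0$. Finally, the relation $\succeq$ restricts to almost every fiber of a fibration. We use these facts freely.

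\begin{lemma}\label{l-current}
Let $q:Y\to X$ be a resolution, $\gamma$ a class on $X$ and $E$ a $q$-exceptional $\R$-divisor. Every closed positive current $T\in q^*\gamma+E$ satisfies $T\geq[E]$. If $q^*\gamma+E$ dominates a fibration, then so does $\gamma$.
\end{lemma}
\begin{proof}
Over a small open set $U\subset X$ we have $T-[E]=dd^c\psi$. Away from $\Ex(q)$ the function $\psi$ is psh, so it defines a psh function on $U$ outside a subset of codimension two. This extends to $U$ by normality, and hence $dd^c\psi\geq0$.

For the second claim we may assume that the fibration $f$ is defined on $Y$. Take a positive current $T\in q^*\gamma+E-f^*\omega$, with $\omega$ a K\"ahler form. Then $T+f^*\omega\geq[E]$. Comparing generic Lelong numbers gives $T\geq[E]$, so $q^*\gamma\succeq f^*\omega$.
\end{proof}

\subsection{Fibrations}
Let $f:W\to Z$ be a fibration with general fiber $F$. A prime divisor is \emph{$f$-exceptional} if its image has codimension at least two. By \cite{Hir75} there is a smooth modification $Z'\to Z$ such that the normalization $\widetilde W$ of the main component of $W\times_ZZ'$ is equidimensional over $Z'$. If $W'\to\widetilde W$ is a resolution, we call $f':W'\to Z'$ a \emph{flat model} of $f$. Every $f'$-exceptional divisor is exceptional over $\widetilde W$, and hence over $W$.

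\begin{lemma}\label{l-descent}
Let $\alpha$ be a pseudo-effective class on $W$ which has numerical dimension zero on almost every fiber. Then $\alpha\equiv f^*\gamma+E$, where $\gamma$ is pseudo-effective and $E$ is an $\R$-divisor such that $E^-$ is $f$-exceptional.
\end{lemma}
\begin{proof}
Pick a positive current $T\in\alpha$ and write $T=[H]+T'$, where $H$ is the horizontal divisorial part of the Siu decomposition. For almost every $F$ we have $T|_F=[N(\alpha|_F)]$. In particular $H$ has finitely many components.

Let $\varphi$ be a local potential of $T'$. For each integer $c>0$, the locus $V_c$ where $e^{-c\varphi}$ is not integrable is analytic and contains no horizontal divisor. For almost every $F$ and all $c$, the set $V_c\cap F$ has codimension at least two in $F$, and by Fubini $e^{-c\varphi}$ is locally integrable on $F\setminus V_c$. So $T'|_F$ has no divisorial part. As $T'|_F\leq[N(\alpha|_F)]$, we get $T'|_F=0$.

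Let $n=\dim W$, $d=\dim Z$, and let $\omega_W,\omega_Z$ be K\"ahler forms. The class of $T'$ vanishes on $F$, so the positive current $T'\wedge f^*\omega_Z^d$ has zero mass. Therefore, over the open set $Z_0$ where $f$ is smooth, $T'$ only involves differentials of coordinates on $Z$. Since $T'$ is closed and the fibers are connected, $T'=f^*S_0$ over $Z_0$. A multiple of $f_*(T'\wedge\omega_W^{n-d})$ extends $S_0$, so the extension $S$ of $S_0$ by zero is a closed positive current. The current $T'-f^*S$ is closed, of order zero and supported on $f^{-1}(Z\setminus Z_0)$, so it is an $\R$-divisor. Its negative part is $f$-exceptional because $S$ has no mass on $Z\setminus Z_0$. We take $\gamma$ to be the class of $S$.
\end{proof}

\begin{lemma}\label{l-model}
Let $\alpha$ be a class on $W$.
\begin{enumerate}
\item If $\alpha$ is nef and $\alpha|_F\equiv0$, then on a flat model $f':W'\to Z'$ the pullback of $\alpha$ is $f'^*\gamma$ for a nef class $\gamma$.
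\item If $\alpha$ dominates $f$ and has numerical dimension zero on almost every fiber, then there are smooth modifications $W'\to W$, $Z'\to Z$ with an induced fibration $f'$ such that the pullback of $\alpha$ is $f'^*\omega+G$. Here $\omega$ is K\"ahler and $G\geq0$ is an $\R$-divisor. In particular, abundant classes are of rational type.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\alpha'$ be the pullback. By Lemma \ref{l-descent}, $\alpha'\equiv f'^*\gamma+E$, and $E$ is vertical since $\alpha|_F\equiv0$. Changing $\gamma$, we may assume that over the general point $z$ of each prime divisor of $Z'$, the divisor $E$ is effective and does not contain $f'^{-1}(z)$. Suppose that $E$ meets this fiber. By connectedness, some component $F_1$ of the fiber meets $E$ and is not contained in it. Then $\alpha'\cdot F_1\cdot\omega_{W'}^{\dim F-1}>0$. This is impossible, because $\alpha'$ is nef and a positive combination of the components of the fiber is homologous to $F$.

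Thus $E$ is $f'$-exceptional, and so it is exceptional over $\widetilde W$. It is also numerically trivial over $\widetilde W$, so $E=0$ by the negativity lemma. The class $\gamma$ is nef by \cite[Lemma 2.38]{DHP22}.

(2) Suppose that $\alpha\succeq f^*\omega_Z$. Applying Lemma \ref{l-descent} to $\alpha-f^*\omega_Z$ on a flat model, we write the pullback of $\alpha$ as $f'^*\gamma+E$, where $\gamma$ is big and $E^-$ is exceptional over $W$. By \cite{Dem92}, on a modification of $Z'$ the class $\gamma$ is the sum of a K\"ahler class and an effective $\R$-divisor. This gives an expression $f'^*\omega+G$ in which the pushforward of $G$ to $W$ is effective. Since $-G$ is nef over $W$, we have $G\geq0$.

The $(1,1)$ parts of the elements of $H^2(Z',\Q)$ have rational degree on every curve, and they are dense in $H^{1,1}(Z',\R)$. So $\omega$ is a positive combination of K\"ahler classes of this kind, which proves the last claim.
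\end{proof}

\begin{lemma}\label{l-iitaka}
Suppose that $\alpha$ dominates $f$, and that $\mathcal D$ is a line bundle with $\operatorname{rk}f_*\mathcal D\geq2$ and $c\alpha\succeq c_1(\mathcal D)$ for some $c>0$. Then $\alpha$ dominates a fibration $g:W'\to Y$ over $Z$ with $\dim Y>\dim Z$.
\end{lemma}
\begin{proof}
Consider the natural map $W\dashrightarrow\mathbb P(f_*\mathcal D)$. Resolve it, take the Stein factorization and resolve again, to obtain $g:W'\to Y$. We have $\dim Y>\dim Z$. Let $\xi$ and $\omega$ be the pullbacks to $Y$ of $c_1(\OO(1))$ and of a K\"ahler class on $Z$. The pullback of $c_1(\mathcal D)$ is $g^*\xi$ plus an effective divisor. Hence a multiple of the pullback of $\alpha$ is $\succeq g^*(\xi+m\omega)$, and $\xi+m\omega$ is big for $m\gg0$.
\end{proof}

\subsection{Generalized pairs}\label{ss-pairs}
We follow \cite{DHY23} for generalized pairs and their models. A good minimal model is a log terminal model whose adjoint class is semiample. Let $(X,B+\bbeta)$ be generalized klt, $L=K_X+B+\bbeta_X$, and let $\nu:W\to X$ be a log resolution on which $\bbeta$ descends. For $0<\epsilon\ll1$ put $\Gamma=\nu_*^{-1}B+(1-\epsilon)\Ex(\nu)$. Then
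\begin{equation}\label{e-res}
K_W+\Gamma+\bbeta_W\equiv\nu^*L+E,\qquad E\geq0,\quad \Supp E=\Ex(\nu),
\end{equation}
and a log terminal model of $(W,\Gamma+\bbeta)$ is one of $(X,B+\bbeta)$. If $K_X$ is $\Q$-Cartier, the negativity lemma gives an exceptional divisor $E'\geq0$ with
\begin{equation}\label{e-bdry}
\nu^*(B+\bbeta_X)\equiv\nu_*^{-1}B+\bbeta_W+E'\succeq\bbeta_W.
\end{equation}

\begin{lemma}\label{l-good}
A class on $X$ is semiample if its pullback to a resolution is. A log terminal model of $(X,B+\bbeta)$ is good if and only if $P(p^*L)$ is semiample on all sufficiently high resolutions $p:Y\to X$.
\end{lemma}
\begin{proof}
If $p^*\gamma\equiv h^*\kappa$ with $\kappa$ K\"ahler, then $h$ contracts every curve contracted by $p$, so $h$ factors through $p$ by the rigidity lemma. By \eqref{e-N}, if $Y$ dominates the log terminal model, then $P(p^*L)$ is the pullback of its adjoint class.
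\end{proof}

Besides Theorem \ref{t-big}, we will use the following known results.

\begin{theorem}\label{t-known}
Let $(X,B+\bbeta)$ be generalized klt and $L=K_X+B+\bbeta_X$.
\begin{enumerate}
\item {\rm(\cite[Theorems 1.5 and 5.16]{HX26}, cf.\ \cite[\S1.1]{HW26}.)} Suppose that $X$ is strongly $\Q$-factorial. Then one can run the $L$-MMP with scaling of a K\"ahler class. Each step comes from an extremal ray of $\overline{\rm NA}$, the models are strongly $\Q$-factorial and K\"ahler, and classes push forward to classes. If $L$ is not pseudo-effective, the MMP ends with a Mori fiber space over a K\"ahler variety. If it is infinite, the scaling numbers tend to $0$.
\item {\rm(\cite[Corollary 1.2]{HW26}.)} If $\bbeta=0$, $B$ is a $\Q$-divisor and $L$ is pseudo-effective, then $(X,B)$ has a good minimal model and $\kappa(K_X+B)\geq0$. In particular, $\kappa(K_X+B)\leq0$ forces numerical dimension zero.
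\item {\rm(\cite[Theorem 2.3]{HP24}.)} If $h:X\to Y$ is a projective contraction and $L\equiv h^*L_Y$, then $L_Y$ is the adjoint class of a generalized klt pair on $Y$.
\end{enumerate}
\end{theorem}

\subsection{Valuations with prescribed fractional parts}
The next theorem is \cite[Theorem 3.1]{OAI26} for algebraic germs. It is extended to analytic germs in \cite[\S4]{HW26}.

\begin{theorem}\label{t-phase}
Let $(V_i,o_i)$ be a sequence of Gorenstein klt germs of dimension $n\geq2$, and let $g_i$ be an automorphism of $(V_i,o_i)$ of finite order. After passing to a subsequence, there are $C>0$, an integer $\ell>0$, and real-valued divisorial valuations $w_i$ centered at $o_i$ such that $A_{V_i}(w_i)\leq C$ and $w_i(h)\in\ell t+\Z$ for every meromorphic germ $h\neq0$ with $g_i^*h=e^{2\pi\sqrt{-1}\,t}h$.
\end{theorem}

\begin{corollary}\label{c-phase}
Let $X_i$ be klt varieties of dimension $n\geq2$ and $x_i\in X_i$. Let $\Lambda_i$ be a finite subgroup of the local class group at $x_i$, and $\chi_i:\Lambda_i\to\R/\Z$ a character. After passing to a subsequence, there are $C>0$, an integer $\ell>0$ and valuations $v_i$ centered at $x_i$ such that $A_{X_i}(v_i)\leq C$ and $v_i(D)\in\ell\chi_i(D)+\Z$ for all $D\in\Lambda_i$.
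\end{corollary}
\begin{proof}
Enlarging $\Lambda_i$ and extending $\chi_i$, we may assume that $K_{X_i}\in\Lambda_i$. The algebra $\bigoplus_{D\in\Lambda_i}\OO(D)$ defines a quasi-\'etale Galois cover of germs $(V_i,o_i)\to(X_i,x_i)$ whose group is dual to $\Lambda_i$. Each $D\in\Lambda_i$ pulls back to the divisor of a function $h_D$ of character $D$. In particular $V_i$ is Gorenstein and klt. Apply Theorem \ref{t-phase} to $g_i=\chi_i$, and let $v_i$ be the restriction of $w_i$. Then $v_i$ takes integer values, $A_{X_i}(v_i)=A_{V_i}(w_i)$ and $v_i(D)=w_i(h_D)$. Being centered at a point, $v_i$ is given by a divisor on a modification of $X_i$ (see \cite[\S5.2]{HW26}).
\end{proof}

Taking $\Lambda_i=0$, we get valuations of bounded log discrepancy centered at any given points $x_i$, along a subsequence.

\section{Proof of the main results}
Everything below is clear for curves, so we assume that the dimension $n$ is at least two.

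\subsection{Minimal models}
Let $W$ be a compact K\"ahler manifold and $\phi_i:W\dashrightarrow X_i$ a sequence of bimeromorphic contractions to klt varieties. Choose common resolutions $p_i:Y_i\to W$ and $q_i:Y_i\to X_i$. We assume that there is a constant $C_0$ such that
\begin{equation}\label{e-comp}
A_W(v)\leq C_0A_{X_i}(v)\qquad\text{for all $i$ and all valuations $v$.}
\end{equation}
Call $\gamma\in H^2(W,\R)$ \emph{admissible} if for each $i$ there is a $q_i$-exceptional $\R$-divisor $E_i(\gamma)$ such that $p_i^*\gamma-E_i(\gamma)$ has degree zero on all curves contracted by $q_i$. By the negativity lemma $E_i(\gamma)$ is unique. So it is linear in $\gamma$, it depends only on the degrees of $\gamma$ on curves, and it is a $\Q$-divisor if these degrees are rational. By \cite[Lemma 2.6]{DH24}, $p_i^*\gamma-E_i(\gamma)$ is pulled back from $H^2(X_i,\R)$, and from $H^{1,1}_{\rm BC}(X_i)$ if $\gamma$ has type $(1,1)$.

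An admissible $\gamma$ is \emph{bounded} if there is a constant $C$ with $|v(E_i(\gamma))|\leq CA_{X_i}(v)$ for all $i$ and $v$.

\begin{lemma}\label{l-bounded}
Let $\alpha_j$ be finitely many admissible pseudo-effective classes and $r_j>0$. If $\sum r_j\alpha_j$ is bounded, then each $\alpha_j$ is bounded.
\end{lemma}
\begin{proof}
Let $u_j$ be a potential of a positive current in $\alpha_j$, and choose $c>0$ such that all $e^{-cu_j}$ are integrable. By Lemma \ref{l-current},
\[v(E_i(\alpha_j))\leq v(u_j)\leq A_W(v)/c\leq C_0A_{X_i}(v)/c.\]
These upper bounds and the lower bound for the sum give a lower bound for each term.
\end{proof}

\begin{proposition}\label{p-discrete}
Suppose that $\alpha\approx\sum t_j\gamma_j$, where $t_j\in\R$ and the $\gamma_j$ are bounded and have rational degree on every curve. Suppose also that there is a countable set $\mathcal E\subset\R$ containing every limit $\lim_k v_k(E_{i_k}(\alpha))$ in which $i_k\to\infty$ and $A_{X_{i_k}}(v_k)$ is bounded. Then for every $C$ the set
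\[\{v(E_i(\alpha))\;|\; i\geq1,\ A_{X_i}(v)\leq C\}\]
is finite.
\end{proposition}
\begin{proof}
Choosing a $\Q$-basis of the span of the $t_j$, we may write $\alpha\approx\sum_{j=1}^ks_j\lambda_j$, where $s_1,\dots,s_k$ are linearly independent over $\Q$ and the $\lambda_j$ are bounded with rational degrees. A rational functional on the span of the curves extends to $H_2(W,\Q)$. So after rescaling we may take $\lambda_j\in H^2(W,\Z)$. Since the $\lambda_j$ are bounded, it suffices to find $N>0$ such that all the divisors $NE_i(\lambda_j)$ are integral.

Fix $i$ and $x\in X_i$, and write $q=q_i$. Since $R^1q_*\OO_{Y_i}=R^2q_*\OO_{Y_i}=0$, the first Chern class gives an isomorphism $(R^1q_*\OO_{Y_i}^*)_x\cong(R^2q_*\Z)_x$. Thus, over a small Stein neighborhood of $x$, $p_i^*\lambda_j$ is the class of an integral divisor $D'_j$. The class of the $\Q$-divisor $D_j'-E_i(\lambda_j)$ vanishes in $(R^2q_*\R)_x$, so a multiple of this divisor is principal near $q^{-1}(x)$. Hence $D_j:=q_*D_j'$ is a $\Q$-Cartier Weil divisor near $x$, and
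\begin{equation}\label{e-local}
E_i(\lambda_j)=D_j'-q^*D_j\qquad\text{near }q^{-1}(x).
\end{equation}
Let $\Lambda_{i,x}$ be the finite subgroup of the local class group generated by $D_1,\dots,D_k$. By \eqref{e-local}, its order clears the denominators of the $E_i(\lambda_j)$ near $q^{-1}(x)$.

Suppose that $N$ does not exist. Then along a subsequence there are points $x_i\in X_i$ such that the order of $\Lambda_i:=\Lambda_{i,x_i}$ tends to infinity. The map $\chi\mapsto(\chi(D_j))_j$ identifies the dual of $\Lambda_i$ with a subgroup $H_i\subset\R^k/\Z^k$. Passing to a subsequence, the $H_i$ converge in the Hausdorff topology to a closed subgroup $H$. As $|H_i|\to\infty$, there are nonzero $h_i\in H_i$ with $h_i\to0$, and their multiples accumulate at every point of the image of some line in $\R^k$. So $H$ contains a torus of positive dimension, and hence the image of $\R u$ for some $0\neq u\in\Z^k$.

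Fix any $\tau\in\R$ and choose $\chi_i\in H_i$ converging to $-\tau u$. Let $v_i$ and $\ell$ be given by Corollary \ref{c-phase}. The vectors $(v_i(E_i(\lambda_j)))_j\in\R^k$ are bounded, so along a further subsequence they converge to a vector $y$. By \eqref{e-local} we have $y\in\ell\tau u+\Z^k$, and by assumption $s\cdot y\in\mathcal E$. Therefore
\[\ell\tau\,(s\cdot u)\in\mathcal E+s\cdot\Z^k\qquad\text{for some integer }\ell>0.\]
The right hand side is countable, and $s\cdot u\neq0$ because the $s_j$ are independent over $\Q$. Only countably many $\tau$ can satisfy this condition, which is a contradiction.
\end{proof}

\begin{theorem}\label{t-term}
Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial generalized klt pair. Suppose that
\[aK_X+D+\bbeta_X\approx\sum r_j\alpha_j,\]
where $a\in\R$, $D$ is an $\R$-divisor supported on $\Supp B$, $r_j>0$, and the $\alpha_j$ are pseudo-effective classes on $X$ of rational degree on every curve. Then every $(K_X+B+\bbeta_X)$-MMP with scaling of a K\"ahler class $\omega$ terminates.
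\end{theorem}
\begin{proof}
Let $L=K_X+B+\bbeta_X$ and suppose that $X\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots$ is infinite. By Theorem \ref{t-known}(1), $L$ is pseudo-effective, and there are numbers $t_i>0$ decreasing to $0$ such that $L_i+t_i\omega_i$ is nef and $X\dashrightarrow X_i$ is $(L+t_i\omega)$-non-positive. All but finitely many steps are flips.

Let $W\to X$ be a log resolution on which $\bbeta$ descends. We identify classes on $X$ with their pullbacks to $W$, which are admissible. We have $E_i(L)\geq0$, and for some $\epsilon>0$
\begin{equation}\label{e-disc}
A_{X_i}(v)-v(B_i)\geq A_{X_i,B_i+\bbeta}(v)=A_{X,B+\bbeta}(v)+v(E_i(L))\geq\epsilon A_W(v)+v(E_i(L)).
\end{equation}
In particular \eqref{e-comp} holds.

\smallskip\noindent\emph{Step 1: bounded classes.} By \eqref{e-disc}, $L$ is bounded. For any fixed divisor $G$ on $W$, the ratio $|v(G)|/A_W(v)$ is bounded. Hence $K_X$ is bounded, as $v(E_i(K_X))=A_{X_i}(v)-A_X(v)$. So is each component $S$ of $B$, as $v(E_i(S))=v(S)-v(S_i)$ and $v(B_i)\leq A_{X_i}(v)$. Now
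\begin{equation}\label{e-span}
L\approx(1-a)K_X+B-D+\sum r_j\alpha_j,
\end{equation}
so each $\alpha_j$ is bounded by Lemma \ref{l-bounded}.

\smallskip\noindent\emph{Step 2: uniform convergence.} This step and the next follow \cite[\S3]{HW26}. Fix a smooth form $\theta$ in $L$, and let $\omega$ also denote a K\"ahler form in its class. Let $u_i$ be the largest non-positive $(\theta+t_i\omega)$-psh function on $W$. The $u_i$ decrease and the currents $dd^cu_i$ have a common smooth lower bound. By \cite[Proposition 2.3]{HW26}, for such a sequence and any integer $m>0$, the ideals $\mathcal J(mu_i)$ are equal to a fixed ideal $I_m$ for $i\geq i(m)$. By \cite[Theorem 5.1 and (5.3)]{BFJ08},
\[v(I_m)\leq mv(u_i)\leq v(I_m)+A_W(v)\qquad(i\geq i(m)).\]
The class $L_i+t_i\omega_i$ is nef and big, so on any resolution its currents with minimal singularities have zero Lelong numbers \cite{Bou04}. Also $0\leq E_i(L+t_i\omega)\leq E_i(L)$, because $E_i(\omega)\leq0$. Therefore $v(u_i)\leq v(E_i(L))$. On the other hand, $v(E_i(L+t_k\omega))\leq v(u_k)$ for all $k$ by Lemma \ref{l-current}. Letting $k\to\infty$ we obtain
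\begin{equation}\label{e-squeeze}
v(I_m)\leq m\,v(E_i(L))\leq v(I_m)+A_W(v)\qquad\text{for all $v$ and }i\geq i(m).
\end{equation}

\smallskip\noindent\emph{Step 3: countability.} Choose smooth modifications $W\leftarrow W_1\leftarrow W_2\leftarrow\cdots$ such that $I_m$ becomes invertible on $W_m$. Let $\mathcal Q_M$ be the finite set of prime divisors on $W_M$ which are exceptional over some $X_i$. By \eqref{e-squeeze}, $\ord_Q(I_m)=0$ for every other prime divisor $Q\subset W_M$ and every $m$.

Suppose that $v_k(E_{i_k}(L))\to e$, where $i_k\to\infty$ and $A_W(v_k)\leq C$. The numbers $v_k(K_{W_m/W})$, and $v_k(Q)$ for $Q\in\mathcal Q_m$, are integers in $[0,C]$. Passing to a diagonal subsequence, each of them is eventually constant in $k$, say equal to $b_m$ and $c_Q$. The sequence $b_m$ is non-decreasing, so it is constant for $m\geq M$. For fixed $m\geq M$ and $k\gg0$ we then have $v_k(K_{W_m/W_M})=0$, so $v_k$ vanishes on every exceptional divisor of $W_m\to W_M$. Thus $v_k(I_m)=\sum_{Q\in\mathcal Q_M}c_Q\ord_Q(I_m)$, and by \eqref{e-squeeze}
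\[e=\lim_{m\to\infty}\frac1m\sum_{Q\in\mathcal Q_M}c_Q\ord_Q(I_m).\]
So $e$ is determined by $M$ and finitely many integers, and there are countably many possibilities for it. Together with \eqref{e-comp} and \eqref{e-span}, this shows that Proposition \ref{p-discrete} applies to $L$.

\smallskip\noindent\emph{Step 4: conclusion.} For a flip $X_i\dashrightarrow X_{i+1}$ put $\delta_i(v)=v(E_{i+1}(L))-v(E_i(L))\geq0$. By the negativity lemma, $\delta_i(v)>0$ if $v$ is centered at a point of the flipping or of the flipped locus (cf.\ \cite[Lemma 3.38]{KM98}). Over the base of the flip we have $K_{X_i}\equiv c_iL_i$ for some $c_i\in\R$, so
\[A_{X_{i+1}}(v)-A_{X_i}(v)=c_i\delta_i(v).\]
If $c_i\geq0$ choose a point of the flipped locus, and otherwise a point of the flipping locus. By Corollary \ref{c-phase}, for infinitely many $i$ there is a valuation $v_i$ centered at the chosen point whose log discrepancy on the chosen side is at most a fixed $C$. By our choice of side, both $A_{X_i}(v_i)$ and $A_{X_{i+1}}(v_i)$ are at most $C$. By Proposition \ref{p-discrete}, the positive numbers $\delta_i(v_i)$ lie in a finite set. But \eqref{e-squeeze} gives $\delta_i(v_i)\leq C_0C/m$ for $i\geq i(m)$, a contradiction.
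\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(2)]
Choose $(W,\Gamma+\bbeta)$ as in \eqref{e-res}, with $W$ so high that the classes $\alpha_j$ of Definition \ref{d-main}(3) are defined on it. Since $\Supp\Gamma$ contains all exceptional divisors, $\nu^*(aK_X+B+\bbeta_X)\equiv aK_W+D+\bbeta_W$ with $D$ supported on $\Supp\Gamma$. By Theorem \ref{t-term}, an MMP with scaling for $(W,\Gamma+\bbeta)$ terminates. Its output is a log terminal model of $(X,B+\bbeta)$. For $a=1$ we did not use that $K_X$ is $\Q$-Cartier.
\end{proof}

\subsection{Good minimal models}
We begin with a form of the canonical bundle formula which does not require the fibers to be projective.

\begin{lemma}\label{l-cbf}
Let $f:W\to Z$ be a fibration and $(W,\Delta)$ a sub-klt pair with $K_W+\Delta\equiv f^*\theta$. Put $G=\lceil\Delta^-\rceil$ and assume that $h^0(F,G|_F)=1$ for a general fiber $F$. Then for any K\"ahler class $\omega$ on $Z$ there are a smooth modification $\pi:Z'\to Z$, a nef and big class $\xi$, and a simple normal crossings $\R$-divisor $\Theta$ with coefficients $<1$, such that
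\[K_{Z'}+\Theta+\xi\equiv\pi^*(\theta+\omega).\]
Moreover, every prime divisor of $W$ dominating a component of $\pi_*\Theta^-$ lies in $\Supp G$.
\end{lemma}
\begin{proof}
Let $\eta$ be a smooth form in $\theta-K_Z$. By the $\partial\bar\partial$-lemma, the line bundle $\mathcal L=\OO_W(G)\otimes K_{W/Z}^{-1}$ has a singular metric $h$ with curvature $[G+\Delta]-f^*\eta$. Let $s$ be the canonical section of $K_{W/Z}\otimes\mathcal L=\OO_W(G)$, and define $\psi$ by
\[e^{-\psi(z)}=\int_{f^{-1}(z)}|s|_h^2.\]
Since $(W,\Delta)$ is sub-klt, Fubini's theorem shows that $e^{-\psi}$ is integrable on $Z$.

Let $U\subset Z$ be a ball on which $\eta=dd^c\rho$. The metric $he^{-f^*\rho}$ has curvature $[G+\Delta]\geq0$ on $f^{-1}(U)$. For a proper K\"ahler fibration and a line bundle $\mathcal L$ with a semipositive singular metric, the fiberwise Bergman kernel metric on $K_{W/Z}\otimes\mathcal L$ extends to a semipositive singular metric on the total space, provided that the general fiber has a nonzero $L^2$ section. This is due to \cite{BP08} in the projective case and to \cite[Theorem 3.5]{Cao17} in general. In our situation the space of sections on a general fiber is spanned by $s$. So in any local frame the function
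\begin{equation}\label{e-bergman}
\log|s|^2+f^*(\psi+\rho)
\end{equation}
agrees almost everywhere with a psh function. In particular $\psi+\rho$ is psh on a dense Zariski open subset, after changing it on a null set.

For a prime divisor $Q\subset Z$ let $c_Q$ be the smallest multiplicity of $G$ along a prime divisor $P$ with $f(P)=Q$. Put $G_Z=\sum c_QQ$, with local equation $g$. At a general point of a divisor $P$ computing $c_Q$, the map $f$ is open and \eqref{e-bergman} is bounded above. Hence $\varphi:=\psi+\rho+\log|g|^2$ is bounded above near a general point of $Q$. It follows that $\varphi$ extends as a psh function in codimension one, and so to all of $U$. We get a closed positive current $S=dd^c\varphi$ in $\theta-K_Z+G_Z$ such that $|g|^2e^{-\varphi}$ is locally integrable.

By \cite{Dem92}, the class $\theta-K_Z+G_Z+\omega$ contains a K\"ahler current $S'$ with analytic singularities which is less singular than $S$. On a log resolution $\pi:Z'\to Z$ we have $\pi^*S'=[D]+R$, where the class $\xi$ of $R$ is nef and big. Set $\Theta=D-\pi^*G_Z-K_{Z'/Z}$. The integrability condition says that its coefficients are $<1$. Finally $\pi_*\Theta^-\leq G_Z$, which gives the last claim.
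\end{proof}

\begin{proposition}\label{p-base}
Let $f_0:W_0\to Z_0$ be a fibration, $(W_0,B_0)$ a klt pair and $\beta$ a nef and big class on $Z_0$. Suppose that $L_0=K_{W_0}+B_0+f_0^*\beta$ is pseudo-effective and has numerical dimension zero on almost every fiber. Then $(W_0,B_0+\overline{f_0^*\beta})$ has a good minimal model.
\end{proposition}
\begin{proof}
The class $B_0+f_0^*\beta$ is of rational type, so by Theorem \ref{t-main}(2) there is a log terminal model $X$. Let $L$ be its adjoint class. On a common resolution $\mu:W\to W_0$, $p:W\to X$ we have $\mu^*L_0\equiv p^*L+E$, with $E\geq0$ exceptional over $X$. The nef class $p^*L$ is therefore trivial on the general fiber $F$. Passing to a flat model $f:W\to Z$ and using Lemma \ref{l-model}(1), we may assume that $p^*L\equiv f^*\gamma$ with $\gamma$ nef, and that every $f$-exceptional divisor is exceptional over $X$.

Write $K_W+B_W=\mu^*(K_{W_0}+B_0)$. The pullback of $\beta$ to $Z$ is nef and big. So we can write it as $\omega+H$, where $\omega$ is K\"ahler and $H\geq0$ is so small that $\Delta:=B_W-E+f^*H$ is sub-klt. Then $K_W+\Delta\equiv f^*(\gamma-\omega)$. The divisor $G=\lceil\Delta^-\rceil$ is supported on $\Supp E\cup\Ex(\mu)$, so it is exceptional over $X$. Since $E|_F\equiv\mu^*L_0|_F$, the class $G|_F$ has numerical dimension zero for almost every $F$, and so $h^0(F,G|_F)=1$.

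Lemma \ref{l-cbf} now gives $K_{Z'}+\Theta^++\xi\equiv\pi^*\gamma+\Theta^-$. By Theorem \ref{t-big}, the pair $(Z',\Theta^++\bar\xi)$ has a good minimal model. So there is a resolution $\pi':Z''\to Z'$ on which
\[\pi'^*(\pi^*\gamma+\Theta^-)\equiv P+N,\]
where $P$ is semiample and $N$ is the negative part. Since $\gamma$ is nef, $N\leq\pi'^*\Theta^-$.

Choose a smooth modification $W'\to W$ with induced morphisms $f':W'\to Z''$ and $p':W'\to X$, and put $E'=f'^*\pi'^*\Theta^-$. Each component of $E'$ is exceptional over $W$, or is $f$-exceptional, or dominates a component of $\pi_*\Theta^-$. In all three cases it is exceptional over $X$. The class $p'^*L+E'\equiv f'^*P+f'^*N$ contains the sum of a smooth semipositive form and $[f'^*N]$. By Lemma \ref{l-current}, $f'^*N\geq E'$. Thus $f'^*N=E'$ and $p'^*L\equiv f'^*P$. So $L$ is semiample by Lemma \ref{l-good}.
\end{proof}

\begin{theorem}\label{t-fibration}
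Let $(X,B+\bbeta)$ be a generalized klt pair such that $K_X$ is $\Q$-Cartier and $L=K_X+B+\bbeta_X$ is pseudo-effective. Suppose that $L+B+\bbeta_X$ dominates a fibration $f:W\to Z$, where $\bbeta$ descends to $W$ and $\bbeta_W|_F\equiv0$ for a general fiber $F$. Then $(X,B+\bbeta)$ has a good minimal model.
\end{theorem}
\begin{proof}
Choose such an $f$ with $\dim Z$ maximal. We may assume that $\nu:W\to X$ is a log resolution. With $\Gamma$ as in \eqref{e-res}, put
\[L_W=K_W+\Gamma+\bbeta_W,\qquad M=L_W+\Gamma+\bbeta_W.\]
The classes $M$ and $\nu^*(L+B+\bbeta_X)$ differ by an exceptional divisor. Since $M\succeq\Gamma$, a multiple of $M$ is $\succeq\nu^*(L+B+\bbeta_X)$. By Lemma \ref{l-current}, the two classes therefore dominate the same fibrations.

We claim that $M$ has numerical dimension zero on almost every fiber. Choose $\delta>0$ and a $\Q$-divisor $\Gamma'$ with $(1+\delta)\Gamma\leq\Gamma'\leq2\Gamma$ and $\lfloor\Gamma'\rfloor=0$. Then $M\succeq K_W+\Gamma'$. By Lemma \ref{l-iitaka} and the maximality of $\dim Z$, we have $\kappa(K_F+\Gamma'|_F)\leq0$ for very general $F$. Also $K_F+\Gamma|_F\equiv L_W|_F$ is pseudo-effective for almost every $F$. By Theorem \ref{t-known}(2), $K_F+\Gamma'|_F$ has numerical dimension zero. A multiple of this class is $\succeq K_F+2\Gamma|_F\equiv M|_F$, which proves the claim.

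So $M=2(\frac12K_W+\Gamma+\bbeta_W)$ is abundant. By Theorem \ref{t-main}(2), $(W,\Gamma+\bbeta)$ has a log terminal model, and hence so does $(X,B+\bbeta)$. By Lemma \ref{l-model} there is a modification $\mu:W'\to W$ with a fibration $f':W'\to Z'$ such that
\[\bbeta_{W'}\equiv f'^*\beta,\qquad \mu^*M\equiv f'^*\omega+G,\]
where $\beta$ is nef, $\omega$ is K\"ahler and $G\geq0$. Write $K_{W'}+\Gamma_{W'}=\mu^*(K_W+\Gamma)$ and $\Theta=\Gamma_{W'}-t\mu^*\Gamma+tG$, with $0<t\ll1$. We may assume that $\Theta$ has simple normal crossings support. Its coefficients are $<1$ and $\Theta^-$ is $\mu$-exceptional. We have
\[K_{W'}+\Theta^++f'^*((1-t)\beta+t\omega)\equiv(1+t)\mu^*L_W+\Theta^-.\]
Since $M\succeq L_W\succeq0$, this class has numerical dimension zero on almost every fiber, and Proposition \ref{p-base} applies. By \eqref{e-N}, the positive part of the pullback of $L$ to a high resolution is semiample. We conclude by Lemma \ref{l-good}.
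\end{proof}

When $\bbeta$ is not trivial on the fibers, we lower the dimension by means of a Mori fiber space on which the adjoint class is trivial. For usual pairs this kind of reduction appears in \cite{DHP13}.

\begin{lemma}\label{l-mfs}
Let $(X,B+\bbeta)$ be a generalized klt pair, where $X$ is obtained from a manifold $W_0$ by steps of an MMP. Suppose that $L=K_X+B+\bbeta_X$ is nef and abundant, and that $K_X+B+mL$ is not pseudo-effective for any $m>0$. Then there are a bimeromorphic contraction $X\dashrightarrow X'$, crepant for $(X,B+\bbeta)$, and a projective contraction $h:X'\to Y$ with $\dim Y<n$, such that the adjoint class of $X'$ is pulled back from $Y$.
\end{lemma}
\begin{proof}
By Lemma \ref{l-model}(2) there is a log resolution $\nu:W\to X$ dominating $W_0$, with a fibration $f:W\to Z$, such that $\alpha:=\nu^*L\equiv f^*\omega+G$. Here $\omega$ is K\"ahler, $G\geq0$, and $\alpha$ is trivial on the general fiber. As in that lemma, $\alpha$ is a positive combination of pseudo-effective classes on $W$ with rational degrees on curves.

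For each integer $m>0$, the MMP with scaling for $(X,B+m\bar L)$ ends with a Mori fiber space $h_m:X_m\to T_m$. Consider the sequence $W\dashrightarrow X_m$. Every class on $W$ is admissible, since it is the sum of a class from $W_0$ and a divisor exceptional over $W_0$. As $\alpha$ is nef, the negativity lemma shows that $E_m(\alpha)\leq0$ and that its support is a union of fibers of $q_m$. Log discrepancies do not decrease along the MMP, so for some $\epsilon>0$
\[A_{X_m}(v)+m\,v(E_m(\alpha))\geq A_{X_m,B_m+m\bar L}(v)\geq A_{X,B}(v)\geq\epsilon A_W(v).\]
Thus \eqref{e-comp} holds and $|v(E_m(\alpha))|\leq A_{X_m}(v)/m$. By Lemma \ref{l-bounded}, Proposition \ref{p-discrete} applies with $\mathcal E=\{0\}$.

Suppose that $E_m(\alpha)\neq0$ for infinitely many $m$, and choose points in the images of these divisors. Along a subsequence, Corollary \ref{c-phase} gives valuations $v_m$ with $A_{X_m}(v_m)$ bounded and $v_m(E_m(\alpha))\neq0$. These numbers lie in a finite set and tend to $0$, which is impossible. So for $m\gg0$ we have $E_m(\alpha)=0$. That is, $X\dashrightarrow X_m$ is crepant for $(X,B+\bbeta)$, and the pushforward $L_m$ of $L$ is nef.

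Both $B_m$ and $L_m$ are non-negative on the ray contracted by $h_m$, so $-K_{X_m}$ is $h_m$-ample. By \cite{MM86}, through a general point of $X_m$ there is a curve $C$ contracted by $h_m$ with $-K_{X_m}\cdot C\leq2n$. If $C'\subset W$ is its strict transform, then
\[f^*\omega\cdot C'\leq\alpha\cdot C'=L_m\cdot C<2n/m.\]
The $\omega$-degrees of the curves of $Z$ have a positive lower bound. So for $m\gg0$ the curve $C'$ lies in a general fiber of $f$, and $L_m\cdot C=0$. Then $L_m$ is pulled back from $T_m$ by \cite[Lemma 8.8]{DHP22} and \cite[Lemma 2.6]{DH24}.
\end{proof}

\begin{theorem}\label{t-abundant}
A generalized klt pair $(X,B+\bbeta)$ has a good minimal model if and only if $L=K_X+B+\bbeta_X$ is abundant.
\end{theorem}
\begin{proof}
Let $X'$ be a good minimal model. Its adjoint class is the pullback of a nef and big class by a contraction $h$, and a resolution of $h$ is a fibration dominated by $L$. On a general fiber, the pullback of $L$ is an effective divisor which is exceptional over the corresponding fiber of $h$. By \eqref{e-N} it has numerical dimension zero. So $L$ is abundant.

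We prove the converse by induction on $n$. By Lemma \ref{l-model}(2) and the proof of Theorem \ref{t-main}(2), an MMP starting from a log resolution ends with a log terminal model. Its adjoint class is abundant by Lemma \ref{l-current}, and we replace $X$ by this model. Thus $L$ is nef, and there are a resolution $\nu:W\to X$ on which $\bbeta$ descends and a fibration $f:W\to Z$ with $\nu^*L\succeq f^*\omega$ and $\nu^*L|_F\equiv0$.

Suppose first that $K_X+B+mL=(m+1)L-\bbeta_X$ is pseudo-effective for some $m>0$. Then $(m+1)\nu^*L\succeq\nu^*\bbeta_X\succeq\bbeta_W$. So $\bbeta_W|_F\equiv0$, and Theorem \ref{t-fibration} applies.

Otherwise, by Lemmas \ref{l-mfs} and \ref{l-good} we may assume that $L\equiv h^*L_Y$ for a projective contraction $h:X\to Y$ with $\dim Y<n$. The class $L_Y$ is nef, and by Theorem \ref{t-known}(3) it is the adjoint class of a generalized klt pair.

We check that $L_Y$ is abundant. We may assume that $h$ induces a fibration $h':W\to Y'$ to a resolution of $Y$, and we let $L_{Y'}$ be the pullback of $L_Y$. Since $h'^*L_{Y'}\succeq f^*\omega$, the map $f$ contracts the general fibers of $h'$. After further modifications, $f=f'\circ h'$ for a fibration $f':Y'\to Z$. Pullback by $h'$ is injective and detects pseudo-effectivity. Hence $L_{Y'}\succeq f'^*\omega$, and $L_{Y'}$ is trivial on the general fiber of $f'$, as required.

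By induction and Lemma \ref{l-good}, the nef class $L_Y$ is semiample. Hence so is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}(1)]
Theorem \ref{t-abundant} gives the ``only if'' part and the case $a=1$. Suppose that $0\leq a<1$ and that
\[M_a:=aK_X+B+\bbeta_X=aL+(1-a)(B+\bbeta_X)\]
is abundant. Let $f:W\to Z$ be as in Definition \ref{d-main}(2), with $\bbeta$ descending to $W$. By \eqref{e-bdry} we have $\nu^*M_a\succeq(1-a)\bbeta_W$, so the nef class $\bbeta_W$ is trivial on the general fiber. Moreover $L+B+\bbeta_X\succeq M_a$, so this class dominates $f$. We conclude by Theorem \ref{t-fibration}.
\end{proof}

\section{Applications}
Our first application extends the transcendental base-point-free theorem, in which $\alpha-(K_X+B)$ is assumed to be nef and big. That statement was conjectured in \cite{FT18} and proved in \cite{DH24} and \cite{HX26}.

\begin{corollary}\label{c-bpf}
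Let $(X,B)$ be a compact K\"ahler klt pair and $\alpha$ a nef class such that $\beta=\alpha-(K_X+B)$ is nef. Then $\alpha$ is semiample if and only if it is abundant. This is the case whenever $\beta$ is abundant.
\end{corollary}
\begin{proof}
The pair $(X,B+\bar\beta)$ is generalized klt with nef adjoint class $\alpha$. By Lemma \ref{l-good}, $\alpha$ is semiample if this pair has a good minimal model. So the first claim follows from Theorem \ref{t-abundant}. If $\beta$ is nef and abundant, then it dominates a fibration on whose general fiber it is trivial. We then apply Theorem \ref{t-fibration} to the pair $(W,\Gamma+\bar\beta)$ of \eqref{e-res}.
\end{proof}

In the next statement the nef part is arbitrary.

\begin{corollary}
Let $(X,B+\bbeta)$ be a compact K\"ahler generalized klt pair such that $K_X$ is $\Q$-Cartier and $L=K_X+B+\bbeta_X$ is pseudo-effective. If $L+B+\bbeta_X$ dominates a fibration of relative dimension at most one, then the pair has a good minimal model. This applies in particular when $\kappa(K_X)\geq\dim X-1$.
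\end{corollary}
\begin{proof}
Let $f:W\to Z$ be the fibration, with $\bbeta$ descending to $W$. If $\bbeta_W|_F\equiv0$ we use Theorem \ref{t-fibration}. Otherwise $F$ is a curve and $\bbeta_W\cdot F>0$. For a K\"ahler class $\omega$ on $Z$, the nef class $\bbeta_W+f^*\omega$ then has positive top self-intersection, so it is big by \cite{DP04}. By \eqref{e-bdry}, $L+B+\bbeta_X$ is big, and Theorem \ref{t-main}(1) applies with $a=\frac12$. For the last claim, note that $L+B+\bbeta_X\succeq K_X$ dominates the Iitaka fibration of $K_X$.
\end{proof}

The bound $\dim X-1$ is sharp. Let $X$ be the product of a canonically polarized manifold and an abelian surface, and let $\beta$ be the pullback of a nef class on the surface which is not semiample. Then $\kappa(K_X)=\dim X-2$, and $K_X+\beta$ is nef but not semiample.

Finally we extend \cite[Theorem 1.1]{HW26} to NQC generalized pairs.

\begin{corollary}
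Let $(X,B+\bbeta)$ be a strongly $\Q$-factorial compact K\"ahler generalized klt pair. Suppose that $\bbeta$ is given by a positive real combination of nef line bundles on a resolution. Then every $(K_X+B+\bbeta_X)$-MMP with scaling of a K\"ahler class terminates.
\end{corollary}
\begin{proof}
The line bundles push forward to pseudo-effective $\Q$-line bundles on $X$. So Theorem \ref{t-term} applies with $a=0$ and $D=0$.
\end{proof}

\end{document}
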